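\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amscd,amsthm,mathrsfs,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\Ct}{\widetilde{\C^*}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Bo}{\mathscr B_{\bm\alpha,\bm\beta}}

\begin{document}

\title[Quantum Leray--Hirsch without mirror theorems]{Borel multitransforms and quantum Leray--Hirsch without mirror theorems: a direct proof for $\Pb^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
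\keywords{Quantum differential equation, projective bundle, Hankel integral}
\subjclass[2020]{53D45, 14N35, 44A20}

\begin{abstract}
A theorem of G.\,Cotti expresses the master functions of certain Fano $\Pb^1$-bundles, that is, the scalar solutions of their quantum differential equations, as Borel multitransforms of master functions of the base. His proof rests on the Elezi--Brown mirror theorem and on a calculus of generalized power series. We give a short proof of the full statement which uses neither. The coefficients of the solution satisfy a first order recurrence in the fibre degree, so they are determined by their growth. The growth is governed by three elementary counts of sections of ruled surfaces. Hankel's formula for $1/\Gamma$ then gives the integral representation. As an example, we obtain a basis of master functions for the blow-up of $\Pb^2$ at a point.
\end{abstract}

\maketitle
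\tableofcontents

\section{Introduction}

\noindent 1.1.\,\,The numbers of rational curves on a Fano manifold $Y$ are the coefficients of a linear system of ordinary differential equations, the \emph{quantum differential equation} (\emph{qDE}) of $Y$. Integrating its solutions over $Y$, and normalizing by a power of the variable, one obtains the \emph{master functions} of $Y$ \cite{Cot22}. Integral formulas for these functions give access to their asymptotics and monodromy.

In \cite[Th.\,3.20]{Cot24}, G.\,Cotti found such formulas for a class of split $\Pb^1$-bundles $P$ over products $X=X_1\times\dots\times X_h$ of Fano manifolds. Every master function of $P$ is a linear combination of Hankel integrals, called \emph{Borel multitransforms}, built from master functions of the $X_j$ and from kernels $\mc E_k$ that do not depend on the bundle. The precise statement is Theorem \ref{main} below. He later treated bundles of higher rank in \cite{Cot25}; we consider only $\Pb^1$-bundles.
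\vskip2mm

\noindent 1.2.\,\,The geometric content of the proof in \cite{Cot24} is a formula for the $J$-function of $P$, which is quoted there. A.\,Elezi conjectured this formula and verified it for toric bases, for fibre classes, and for classes of fibre degree zero \cite{Ele05}. J.\,Brown proved it in \cite{Bro14}, using virtual localization, stationary phase asymptotics, and the quantum Riemann--Roch theorem of T.\,Coates and A.\,Givental \cite{CG07}. A later proof by H.\,Iritani and Y.\,Koto \cite{IK23} also covers non-split bundles, and again relies on quantum Riemann--Roch. Both proofs work on Givental's Lagrangian cone, which encodes all genus zero descendant invariants. The \emph{qDE} at a point of $H^2$, however, involves only two-point invariants without descendants. This suggests the following question.

\smallskip
{\bf Q.} \emph{Can Cotti's theorem be proved directly from the two-point invariants?}
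\smallskip

\noindent 1.3.\,\,We show that it can. A curve class of $P$ is a pair $(\beta,\nu)$, where $\beta$ is a class of $X$ and $\nu$ is the fibre degree. Let $J^P_{\beta,\nu}$ be the corresponding coefficient of the series solution of the \emph{qDE}. The proof has three steps.
\begin{enumerate}
\item The divisor axiom and a degree count give a first order recurrence in $\nu$ for $J^P_{\beta,\nu}$. It leaves one unknown constant for each $\beta$.
\item The constant can be read off as $\nu\to\infty$. In this limit the recursion defining the solution for $P$ becomes the recursion for $X$. The reason is that a ruled surface $\mathbb F_0$ or $\mathbb F_1$ has exactly one section of self-intersection $s$ through $s+1$ general points, for $s=-1,0,1$ of the appropriate parity.
\item Hankel's formula for $1/\Gamma$ turns the resulting series into the required integral.
\end{enumerate}
Thus the case of the Elezi--Brown formula that we need is proved along the way (Proposition \ref{closed}). No descendants, torus actions, twisted invariants or generalized power series appear. The results we quote from Gromov--Witten theory are the foundational ones listed in Sections \ref{notations} and \ref{virtual}. We also prove that the integrals converge.
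\vskip2mm

\noindent 1.4.\,\,Several ingredients have earlier sources. Lemmas \ref{fund} and \ref{master} are standard (see \cite{CK99,Cot22}), and we include their short proofs. For $\beta=0$, step (1) is in \cite{Ele05}. Push-forwards of virtual classes along projective bundles were studied by A.\,Gathmann, B.\,Kim and C.\,Manolache; see \cite{Man12b} and the references there. Our Lemma \ref{twopoint} is an explicit statement of this type. Its method, which is to prove an identity for a convex target and pull it back, is taken from \cite{Man12a}; see also \cite{Lai09}. That the base becomes visible when the fibre parameter is large also underlies \cite{Bro14} and the decomposition theorem of \cite{IK23}. Step (3) is Cotti's computation, carried out directly on convergent series. Our contribution is the observation that, because of (1), the leading terms in (2) already determine the whole solution.
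\vskip2mm

\noindent 1.5.\,\,Section \ref{secgw} collects the background on Gromov--Witten invariants. Section \ref{secqde} introduces master functions and multitransforms and states the theorem, which is proved in Section \ref{secproof}. Section \ref{secex} treats the blow-up of the plane.

\section{Gromov--Witten invariants and quantum products}\label{secgw}

\subsection{Notations}\label{notations}
Let $Y$ be a smooth complex Fano variety. As in \cite{Cot24}, we assume that the odd cohomology vanishes. We write $H(Y)=H^\bullet(Y,\C)$, graded by complex degree, and $(a,b)=\int_Yab$. A class also stands for the operator of cup product with it. Holomorphic functions are evaluated at ``scalar $+$ nilpotent'' elements of $H(Y)$ by their Taylor series. Curve classes $\gamma$ lie in $H_2(Y,\Z)/\text{torsion}$, and sums over them run over effective classes, including $0$.

The genus zero invariants $\langle\dots\rangle^Y_\gamma$ define products $*_\gamma$ by $(a*_\gamma b,c)=\langle a,b,c\rangle^Y_\gamma$. We use the following standard properties \cite{Beh97,CK99}:
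\begin{itemize}
\item $a*_0b=ab$, and $\deg(a*_\gamma b)=\deg a+\deg b-c_1(Y)\cdot\gamma$;
\item for $\gamma\ne0$ and $D\in H^2(Y)$ we have $1*_\gamma a=0$, and $(D*_\gamma a,b)=(D\cdot\gamma)\langle a,b\rangle^Y_\gamma$ (the divisor axiom);
\item for $\tau\in H^2(Y)$, the finite sum $a\circ_\tau b=\sum_\gamma e^{\tau\cdot\gamma}a*_\gamma b$ is a commutative and associative product.
\end{itemize}
On a product of varieties, $*_{(\gamma_1,\dots,\gamma_h)}$ is the tensor product of the $*_{\gamma_j}$ \cite{KMK96,Beh99}.

\subsection{Virtual classes}\label{virtual}
For a fixed nonzero curve class, let $M_Y$ be the stack of two-pointed genus zero stable maps to $Y$. Suppose that $Y$ is a Grassmannian or a flag variety, and that $Z\subset Y$ is a smooth closed subvariety with normal bundle $N$. Then $N$ is globally generated, so the spaces $H^0(C,f^*N)$ form a vector bundle $E$ on $M_Z$. We need three facts.
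\begin{enumerate}
\item[(V1)] $M_Y$ is smooth of the expected dimension, and maps with smooth domain are dense in it \cite{FP97}.
\item[(V2)] The normal cone of $\iota\colon M_Z\hookrightarrow M_Y$ embeds in $E$, and its intersection with the zero section is $[M_Z]^\vir$. This is the definition of the virtual class \cite{BF97,Beh97}, computed with the resolution $H^0(f^*T_Y)\to H^0(f^*N)$ of $R\Gamma(f^*T_Z)$; see \cite{Sie04,Man12a}. The intersection depends only on the cone and on the Chern classes of $E$ \cite[Ex.\,4.1.8]{Ful98}.
\item[(V3)] After any base change $M'\to M_Y$, intersecting normal cones with the zero section of $E$ defines a map $\iota^!\colon A_\bullet(M')\to A_\bullet(M'\times_{M_Y}M_Z)$ of rational Chow groups. These maps commute with proper push-forward and with Chern classes \cite[Ex.\,17.6.4]{Ful98}, \cite[\S4]{Man12a}.
\end{enumerate}

\subsection{The fundamental solution}
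\begin{lem}\label{fund}
There are unique operators $S_\gamma\in\operatorname{End}H(Y)$ with $S_0=\mathrm{id}$ such that, for all $D\in H^2(Y)$,
\begin{equation}\label{rec}
(D\cdot\gamma+\ad D)\,S_\gamma=\sum_{\gamma'\neq0}S_{\gamma-\gamma'}\,(D*_{\gamma'}),
\end{equation}
where $(\ad D)S=DS-SD$.
\end{lem}
\begin{proof}
Since $\ad D$ is nilpotent, equation \eqref{rec} for one ample $D$ determines the $S_\gamma$ recursively. It says that the formal series $S(\tau)=e^\tau\sum_\gamma e^{\tau\cdot\gamma}S_\gamma$ satisfies $\partial_DS=S\,(D\circ_\tau)$. For any other $D'$, the operators $D\circ_\tau$ and $D'\circ_\tau$ commute, and $\partial_{D'}(D\circ_\tau)=\partial_D(D'\circ_\tau)$ by the divisor axiom. Hence $\partial_{D'}S-S\,(D'\circ_\tau)$ satisfies the same equation as $S$. Its term with $\gamma=0$ is zero, so it vanishes.
\end{proof}

Put $J_\gamma=S_\gamma(1)$. We add a superscript when the variety has to be specified. Applying \eqref{rec} to $1$ gives
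\begin{equation}\label{div}
S_\gamma(D)=(D\cdot\gamma+D)J_\gamma .
\end{equation}
On a product, the operators $\bigotimes_jS_{\gamma_j}$ satisfy \eqref{rec}. By uniqueness,
\begin{equation}\label{kun}
J_{(\gamma_1,\dots,\gamma_h)}=J_{\gamma_1}\otimes\dots\otimes J_{\gamma_h}.
\end{equation}

\section{QDEs, Borel multitransforms, and the main theorem}\label{secqde}

\subsection{Master functions}
Write $c_1=c_1(Y)$, and let $\Ct$ be the universal cover of $\C^*$. The \emph{qDE} of $Y$ at $\delta\in H^2(Y)$ is
\begin{equation}\label{qde}
\frac{d\varsigma}{dz}=\Big(\mc U+\frac{\mu}{z}\Big)\varsigma,\qquad \mc U=c_1\circ_\delta,\qquad \mu=\deg-\tfrac12\dim Y .
\end{equation}
The space $\mc S_\delta(Y)$ of \emph{master functions} consists of the functions $z^{-\dim Y/2}\int_Y\varsigma(z)$ on $\Ct$, where $\varsigma$ solves \eqref{qde}. Define
\[
J^Y(z)=\sum_\gamma e^{\delta+\delta\cdot\gamma}z^{c_1+c_1\cdot\gamma}J_\gamma=z^{c_1}\sum_{m\geq0}a_mz^m,\qquad a_m\in H(Y).
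\]

\begin{lem}\label{master}
We have $\sum_m\|a_m\|r^m\leq Ce^{Cr}$ for some $C$ and all $r\geq0$. The components of $J^Y(z)$ span $\mc S_\delta(Y)$.
\end{lem}
\begin{proof}
The series $\Sigma(z)=S(\delta+c_1\log z)$ satisfies $z\Sigma'=\Sigma A$, where $A=c_1\circ_{\delta+c_1\log z}$ is a polynomial in $z$. The only finite singularity of this system is a simple pole at $0$, so $\Sigma$ converges on $\Ct$ and is a fundamental solution. The operator $A$ is self-adjoint, and $A=z^{-\mu}(z\,\mc U)z^\mu$ by the degree formula. Hence the solutions of \eqref{qde} are $\varsigma=z^\mu\Sigma^*b$, with $b\in H(Y)$ and $\Sigma^*$ the adjoint. The corresponding master function is $(\Sigma^*b,1)=(b,J^Y(z))$.

The coefficients of \eqref{qde} are bounded for $|z|\geq1$. By Gr\"onwall's inequality, the entire function $\sum a_mz^m$ therefore has exponential type. Cauchy's inequalities on the circle of radius $2r$ give the bound.
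\end{proof}

\subsection{The multitransform and its kernels}
Let $\mathfrak H$ be the Hankel contour that comes from $-\infty$ to $-1$ with $\arg\lambda=-\pi$, follows the unit circle, and returns with $\arg\lambda=\pi$. Hankel's formula reads
\begin{equation}\label{hankel}
\frac1{2\pi\sqrt{-1}}\int_{\mathfrak H}\lambda^{-s}e^\lambda\frac{d\lambda}{\lambda}=\frac1{\Gamma(1+s)},\qquad s\in\C.
\end{equation}
Differentiation in $s$ shows that it remains true when a nilpotent class is added to $s$. Following \cite{Cot22,Cot24}, for tuples $\bm\alpha,\bm\beta$ of nonzero numbers we set
\begin{gather*}
\Bo[\Phi_1,\Phi_2,\dots](z)=\frac1{2\pi\sqrt{-1}}\int_{\mathfrak H}\prod_j\Phi_j\big(z^{1/(\alpha_j\beta_j)}\lambda^{-\beta_j}\big)\,e^\lambda\frac{d\lambda}\lambda,\\
\mc E(s,z)=\sum_{\nu\geq0}\frac{z^{\nu+s}}{\Gamma(1+\nu+s)},\qquad \mc E_k(z)=\partial_s^k\mc E(s,z)\big|_{s=0}.
\end{gather*}

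\subsection{Main theorem}
Let $X_1,\dots,X_h$ be Fano manifolds with $\det TX_j=L_j^{\otimes\ell_j}$, where $L_j$ is ample. Fix integers $0<d_j<\ell_j$ and classes $\delta_j\in H^2(X_j)$. Put
\[
X=\prod_jX_j,\qquad n=\dim X,\qquad \delta=\sum_j\delta_j,\qquad L=\boxtimes_jL_j^{\otimes d_j},
\]
and let $\pi\colon P=\Pb(\mc O_X\oplus L^{-1})\to X$ be the bundle of lines. Finally, put
\[
\bm\alpha=\Big(\frac{\ell_1^2}{d_1(d_1-\ell_1)},\dots,\frac{\ell_h^2}{d_h(d_h-\ell_h)},\frac12\Big),\qquad
\bm\beta=\Big(-\frac{d_1}{\ell_1},\dots,-\frac{d_h}{\ell_h},1\Big).
\]

\begin{thm}[Cotti]\label{main}
For $\Phi_j\in\mc S_{\delta_j}(X_j)$ and $0\leq k\leq n+1$, the integrals
\[
\Bo[\Phi_1,\dots,\Phi_h,\mc E_k](z)=\frac1{2\pi\sqrt{-1}}\int_{\mathfrak H}\prod_{j=1}^h\Phi_j\big(z^{1-d_j/\ell_j}\lambda^{d_j/\ell_j}\big)\,\mc E_k(z^2/\lambda)\,e^\lambda\frac{d\lambda}\lambda
\]
converge to holomorphic functions on $\Ct$. Their linear span, which is finite dimensional, contains $\mc S_{\pi^*\delta}(P)$.
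\end{thm}

\section{Proof of the main theorem}\label{secproof}

We regard $H(X)$ as a subring of $H(P)$. The classes $\rho=c_1(L)$ and $\kappa=c_1(X)-\rho$ are ample on $X$. The class $\xi=c_1(\mc O_P(1))$ is nef and relatively ample, and
\[
\xi(\xi-\rho)=0,\qquad c_1(P)=\kappa+2\xi .
\]
In particular $P$ is Fano. Put $\eta=\frac12c_1(T_\pi)=\xi-\rho/2$. Then $H(P)=H(X)\oplus H(X)\eta$ and $\eta^2\in H(X)$, so
\begin{equation}\label{pair}
(a\eta^i,b\eta^{1-j})_P=\begin{cases}(a,b)_X&\text{if }i=j,\\0&\text{if }i\neq j,\end{cases}\qquad a,b\in H(X),\quad i,j\in\{0,1\}.
\end{equation}
We write a curve class $\gamma$ of $P$ as $(\beta,\nu)$, where $\beta=\pi_*\gamma$ and $\nu=\xi\cdot\gamma$. It is effective exactly when $\beta$ is effective and $\nu\geq0$. Throughout, $d$ stands for $\rho\cdot\beta$.

\subsection{A recurrence in the fibre degree}
\begin{lem}\label{fibre}
For $\nu\geq1$ we have $(\nu+\xi)(\nu-d+\xi-\rho)\,J^P_{\beta,\nu}=J^P_{\beta,\nu-1}$.
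\end{lem}
\begin{proof}
Consider $\xi*_{\beta',k}(\xi-\rho)$ for $(\beta',k)\neq0$. If $k=0$, it vanishes by the divisor axiom. If $k\geq1$, its degree $2-2k-\kappa\cdot\beta'$ is negative unless $(\beta',k)=(0,1)$. In that case it equals $\langle\mathrm{pt}\rangle^P_{0,1}=1$, since one fibre passes through each point. As $\xi(\xi-\rho)=0$, equation \eqref{rec} with $D=\xi$, applied to $\xi-\rho$, becomes
\[
(\nu+\xi)\,S^P_{\beta,\nu}(\xi-\rho)=J^P_{\beta,\nu-1}.
\]
Now use \eqref{div} with $D=\xi-\rho$.
\end{proof}

In particular, the classes $G_\nu=J^P_{0,\nu}=\prod_{m=1}^\nu(m+\xi)^{-1}(m+\xi-\rho)^{-1}$ are invertible, and for fixed $k$
\begin{equation}\label{growth}
G_{\nu-k}/G_\nu=\nu^{2k}(1+o(1))\qquad\text{as }\nu\to\infty.
\end{equation}

\subsection{Counting sections of ruled surfaces}
\begin{lem}\label{twopoint}
Let $\gamma=(\beta,k)$ be effective with $\beta\ne0$, and put $s=c_1(T_\pi)\cdot\gamma=2k-d$. For $a,b\in H(X)$ and $i,j\in\{0,1\}$,
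\[
\langle a\eta^i,b\eta^j\rangle^P_\gamma=\begin{cases}0&\text{if }i+j<s+1,\\ \langle a,b\rangle^X_\beta&\text{if }i+j=s+1.\end{cases}
\]
\end{lem}
\begin{proof}
Choose a line bundle $B$ such that $B$ and $B\otimes L$ are very ample. The sections of $B\oplus(B\otimes L)$ embed $X$ in a Grassmannian $\Gr$ of $2$-planes, with tautological bundle $U$. Then $P$ is the restriction to $X$ of the flag variety $\Fl=\Pb(U)$, and $\eta$ extends to $\Fl$ as $\frac12c_1(T_{\Fl/\Gr})$. With the curve classes induced by $\gamma$, we get a cartesian square
\[
\begin{CD}M_P@>>>M_\Fl\\@V{g'}VV@VV{g}V\\M_X@>{\iota}>>M_\Gr,\end{CD}
\]
whose vertical maps project and stabilize. Put $\omega=\ev_1^*\eta^i\,\ev_2^*\eta^j$. We claim that
\begin{equation}\label{push}
g_*(\omega\cap[M_\Fl])=\begin{cases}0&\text{if }i+j<s+1,\\ [M_\Gr]&\text{if }i+j=s+1.\end{cases}
\end{equation}

By (V1), $\dim M_\Fl=\dim M_\Gr+s+1$, which proves the first case. In the second case $s\in\{-1,0,1\}$. Let $W\to M_\Gr$ be the fibre product of the $\Pb^1$-bundles $\ev^*\Fl$ at the $s+1$ marked points that carry $\eta$. Then $g$ lifts to a map $M_\Fl\to W$ of smooth stacks of equal dimension. Since $\eta$ has degree one on each $\Pb^1$, it suffices to show that this map has degree one. Maps with reducible domain form a locus of smaller dimension and can be ignored.

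A general point of $M_\Gr$ is a map $f\colon\Pb^1\to\Gr$ such that the degrees of the two summands of $f^*U$ differ by at most one. Indeed, every rank two bundle on $\Pb^1$ deforms to such a bundle, and the sections of $f^*U^\vee$ that define $f$ extend to the deformation because $H^1(f^*U^\vee)=0$. Moreover $\deg f^*U\equiv s\pmod 2$. So the ruled surface $f^*\Fl$ is $\Pb^1\times\Pb^1$ if $s=0$, and the blow-up of $\Pb^2$ at a point if $s=\pm1$. The lifts of $f$ in the given class are the sections of this surface with self-intersection $s$. Exactly one of them passes through $s+1$ general points of the marked fibres:
\begin{itemize}
\item for $s=-1$, the exceptional curve;
\item for $s=0$, the horizontal line through the point;
\item for $s=1$, the line in $\Pb^2$ joining the two points.
\end{itemize}
This proves \eqref{push}.

Let $E$ be the bundle of Section \ref{virtual} for $X\subset\Gr$. The corresponding bundle for $P\subset\Fl$ is $g'^*E$, because $N_{P/\Fl}=\pi^*N_{X/\Gr}$ and contracting rational components does not change the sections of a pulled-back bundle. By (V2), $\iota^![M_\Gr]=[M_X]^\vir$ and $\iota^![M_\Fl]=[M_P]^\vir$. By (V3), applying $\iota^!$ to \eqref{push} shows that $g'_*(\omega\cap[M_P]^\vir)$ equals $0$ in the first case and $[M_X]^\vir$ in the second. Integrating $\ev_1^*a\,\ev_2^*b$ gives the lemma.
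\end{proof}

\subsection{The limit of large fibre degree}
For $i\in\{0,1\}$ and $\nu\geq1$, define $T^i_{\beta,\nu}\colon H(X)\to H(P)$ by
\[
T^i_{\beta,\nu}(a)=\nu^{-d-i}\,G_\nu^{-1}\,S^P_{\beta,\nu}(a\eta^i).
\]

\begin{lem}\label{limit}
As $\nu\to\infty$, both $T^0_{\beta,\nu}$ and $T^1_{\beta,\nu}$ tend to $S^X_\beta$.
\end{lem}
\begin{proof}
We use induction on $d$. A stable map of class $(0,k)$ sends all its marked points to one fibre, so the operators $\xi*_{0,k}$ are $H(X)$-linear. By \eqref{rec} with $D=\xi$, so are the $S^P_{0,\nu}$. With \eqref{div}, this gives $T^0_{0,\nu}(a)=a$ and $T^1_{0,\nu}(a)=a(1+\eta/\nu)$, which settles the case $\beta=0$.

Let $\beta\neq0$. We use \eqref{rec} with $D=\rho$. The operators $\rho*_{0,k}$ with $k\geq1$ vanish by the divisor axiom. For $\beta'\ne0$, put $d'=\rho\cdot\beta'$ and write
\[
\rho*_{\beta',k}(a\eta^i)=\sum_{j=0}^1A^{ij}_{\beta',k}(a)\,\eta^j,\qquad A^{ij}_{\beta',k}\in\operatorname{End}H(X).
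\]
By \eqref{pair} and the divisor axiom, $(A^{ij}_{\beta',k}a,b)_X=d'\langle a\eta^i,b\eta^{1-j}\rangle^P_{\beta',k}$. Put $e=2k-d'+j-i$. Lemma \ref{twopoint} says that
\begin{equation}\label{lead}
A^{ij}_{\beta',k}=0\quad\text{if }e>0,\qquad\qquad A^{ij}_{\beta',k}=\rho*^X_{\beta'}\quad\text{if }e=0 .
\end{equation}
For large $\nu$, equation \eqref{rec} now reads
\[
(d+\ad\rho)\,T^i_{\beta,\nu}=\sum_{\beta'\neq0}\ \sum_{k,j\,:\,e\leq0}\left[\frac{(\nu-k)^{d-d'+j}}{\nu^{d+i}}\,\frac{G_{\nu-k}}{G_\nu}\right]T^j_{\beta-\beta',\nu-k}\,A^{ij}_{\beta',k},
\]
where the index set is finite and independent of $\nu$. By \eqref{growth}, the bracket is $\nu^e(1+o(1))$. By induction, $T^j_{\beta-\beta',\nu-k}\to S^X_{\beta-\beta'}$. So only the terms with $e=0$ survive in the limit. There is exactly one such term for each $\beta'$, given by $2k+j=d'+i$. By \eqref{lead}, the right-hand side tends to
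\[
\sum_{\beta'\ne0}S^X_{\beta-\beta'}\,(\rho*^X_{\beta'})=(d+\ad\rho)\,S^X_\beta .
\]
Since $d>0$, the operator $d+\ad\rho$ is invertible on $\operatorname{Hom}(H(X),H(P))$, and the lemma follows.
\end{proof}

\begin{prop}\label{closed}
Put $R_{d,\nu}=\dfrac1{\Gamma(1+\nu+\xi)\,\Gamma(1+\nu-d+\xi-\rho)}$. Then
\[
R_{0,0}\,J^P_{\beta,\nu}=J^X_\beta\,R_{d,\nu}\qquad\text{for all }\nu\geq0.
\]
\end{prop}
\begin{proof}
The classes $R_{d,\nu}$ satisfy the recurrence of Lemma \ref{fibre} and are invertible for $\nu\geq d$. Hence $K=J^P_{\beta,\nu}/R_{d,\nu}$ does not depend on $\nu\geq d$. Running the recurrence downwards gives $J^P_{\beta,\nu}=KR_{d,\nu}$ for all $\nu\geq0$. Since $G_\nu=R_{0,\nu}/R_{0,0}$, we have
\[
T^0_{\beta,\nu}(1)=KR_{0,0}\,\nu^{-d}\prod_{m=0}^{d-1}(\nu-m+\xi-\rho)\longrightarrow KR_{0,0}.
\]
By Lemma \ref{limit}, $KR_{0,0}=J^X_\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
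Put $w_j=z^{1-d_j/\ell_j}\lambda^{d_j/\ell_j}$, so that
\[
\sum_jc_1(X_j)\log w_j=\kappa\log z+\rho\log\lambda .
\]
By \eqref{kun},
\begin{equation}\label{integrand}
\prod_jJ^{X_j}(w_j)\cdot\mc E(\xi,z^2/\lambda)=\sum_{\beta,\nu}e^{\delta+\delta\cdot\beta}\,z^{\kappa+\kappa\cdot\beta+2\nu+2\xi}\,J^X_\beta\,\frac{\lambda^{-(\nu-d+\xi-\rho)}}{\Gamma(1+\nu+\xi)} .
\end{equation}

Let $z$ vary in a compact subset of $\Ct$ and let $\lambda\in\mathfrak H$. Put $\theta=\max_jd_j/\ell_j<1$. Then $w_j=O(|\lambda|^\theta)$, the argument $z^2/\lambda$ is bounded, and powers with nilpotent exponent grow at most like a power of $1+\log|\lambda|$. Group the terms of each $J^{X_j}$ by degree. By Lemma \ref{master}, for each factor on the left of \eqref{integrand} the sum of the norms of its terms is at most $C\exp(C|\lambda|^\theta)$. On the other hand $|e^\lambda|=O(e^{-|\lambda|})$ on $\mathfrak H$.

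We may therefore integrate \eqref{integrand} term by term against $e^\lambda d\lambda/\lambda$. By \eqref{hankel}, this replaces the last fraction by $R_{d,\nu}$. Since $c_1(P)=\kappa+2\xi$, Proposition \ref{closed} gives
\begin{equation}\label{final}
\Bo\big[J^{X_1},\dots,J^{X_h},\mc E(\xi,\cdot)\big](z)=R_{0,0}\,J^P(z),
\end{equation}
where $J^P$ is taken at $\pi^*\delta$.

The class $R_{0,0}$ is invertible, so by Lemma \ref{master} the components of \eqref{final} span $\mc S_{\pi^*\delta}(P)$. By the same lemma, the components of $J^{X_j}$ span $\mc S_{\delta_j}(X_j)$. Finally, $\xi^{n+1}=\xi\rho^n\neq0$ and $\xi^{n+2}=0$, so the functions $\mc E_k/k!$ with $0\leq k\leq n+1$ are the components of
\[
\mc E(\xi,\cdot)=\sum_{k=0}^{n+1}\mc E_k\,\frac{\xi^k}{k!}.
\]
The estimate above thus shows that all the integrals in the theorem converge locally uniformly in $z$. By multilinearity, each component of \eqref{final} is a linear combination of them.\qed

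\section{An example: the blow-up of $\Pb^2$ at a point}\label{secex}

Take $X=\Pb^1$, $L=\mc O(1)$ and $\delta=0$. Then $P$ is the blow-up of the plane at a point, $\bm\alpha=(-4,\frac12)$ and $\bm\beta=(-\frac12,1)$. We have $\rho^2=0$, $\xi^2=\rho\xi$, and $J^X=\Upsilon_1+2\rho\Upsilon_2$, where
\[
\Upsilon_1(z)=\sum_{m\geq0}\frac{z^{2m}}{(m!)^2},\qquad \Upsilon_2(z)=\sum_{m\geq0}\Big(\log z-\sum_{l=1}^m\frac1l\Big)\frac{z^{2m}}{(m!)^2}.
\]
Expand $(\Upsilon_1+2\rho\Upsilon_2)(\mc E_0+\xi\mc E_1+\frac12\rho\xi\mc E_2)$ in the basis $1,\rho,\xi,\rho\xi$. By \eqref{final}, the space $\mc S_0(P)$ is spanned by
\[
\Bo[\Upsilon_1,\mc E_0],\quad \Bo[\Upsilon_2,\mc E_0],\quad \Bo[\Upsilon_1,\mc E_1],\quad 4\Bo[\Upsilon_2,\mc E_1]+\Bo[\Upsilon_1,\mc E_2].
\]
These functions are linearly independent. Indeed, the coefficients of $1$, $\log z$, $\log^2z$ and $z$ in $J^P(z)$ are
\[
1,\qquad \rho+2\xi,\qquad 4\rho\xi,\qquad J^P_{1,0}=\xi-\rho-2\rho\xi,
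\]
and they span $H(P)$. This is the basis found in \cite[\S5]{Cot24} by substituting series expansions into the scalar differential equation.

\begin{thebibliography}{KMK96}
\bibitem[Beh97]{Beh97} K.\,Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.
\bibitem[Beh99]{Beh99} K.\,Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999), 529--541.
\bibitem[BF97]{BF97} K.\,Behrend and B.\,Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.
\bibitem[Bro14]{Bro14} J.\,Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014), no.\,19, 5437--5482.
\bibitem[CG07]{CG07} T.\,Coates and A.\,Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.
\bibitem[Cot22]{Cot22} G.\,Cotti, \emph{Cyclic stratum of Frobenius manifolds, Borel--Laplace $(\bm\alpha,\bm\beta)$-multitransforms, and integral representations of solutions of quantum differential equations}, Mem. Eur. Math. Soc. 2, EMS Press, 2022.
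\bibitem[Cot24]{Cot24} G.\,Cotti, \emph{Borel $(\bm\alpha,\bm\beta)$-multitransforms and quantum Leray--Hirsch: integral representations of solutions of quantum differential equations for $\Pb^1$-bundles}, J. Math. Pures Appl. (2024); arXiv:2210.05445.
\bibitem[Cot25]{Cot25} G.\,Cotti, \emph{Generalized Mittag--Leffler functions, Borel--Laplace multitransforms, and quantum differential equations of Fano varieties}, arXiv:2506.18033.
\bibitem[CK99]{CK99} D.\,Cox and S.\,Katz, \emph{Mirror symmetry and algebraic geometry}, Math. Surveys Monogr. 68, Amer. Math. Soc., 1999.
\bibitem[Ele05]{Ele05} A.\,Elezi, \emph{A mirror conjecture for projective bundles}, Int. Math. Res. Not. (2005), no.\,55, 3445--3458.
\bibitem[Ful98]{Ful98} W.\,Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[FP97]{FP97} W.\,Fulton and R.\,Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.
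\bibitem[IK23]{IK23} H.\,Iritani and Y.\,Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.
\bibitem[KMK96]{KMK96} M.\,Kontsevich and Yu.\,Manin, with an appendix by R.\,Kaufmann, \emph{Quantum cohomology of a product}, Invent. Math. 124 (1996), 313--339.
\bibitem[Lai09]{Lai09} H.-H.\,Lai, \emph{Gromov--Witten invariants of blow-ups along submanifolds with convex normal bundles}, Geom. Topol. 13 (2009), 1--48.
\bibitem[Man12a]{Man12a} C.\,Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.
\bibitem[Man12b]{Man12b} C.\,Manolache, \emph{Virtual push-forwards}, Geom. Topol. 16 (2012), 2003--2036.
\bibitem[Sie04]{Sie04} B.\,Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 341--358.
\end{thebibliography}

\end{document}
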